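# Abelian surfaces in toric fourfolds of Picard number two: a short and complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all smooth complete toric fourfolds of Picard number two that contain an abelian surface. The proof is short and uses no machine computation. It gives Sankaran's three non-existence theorems of 1998 in stronger form, and settles the $\mathbb P^2$-bundles over $\mathbb P^2$ that he left open. His existence theorem is false, as he acknowledged in 2008. We give a short disproof, and a short proof of what his construction does produce.

## 1. Known results and what is new

We work over $\mathbb C$. By Kleinschmidt [Kl], a smooth complete toric fourfold $X$ of Picard number two is the projectivisation of a split vector bundle over $\mathbb P^1$, $\mathbb P^2$ or $\mathbb P^3$. A surface in $X$ is *totally nondegenerate* if it meets every invariant prime divisor in a curve.

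There are abelian surfaces in $\mathbb P^4$ (Horrocks–Mumford [HM]), in $\mathbb P^2\times\mathbb P^2$ (products of cubics; see Hulek [H]) and in $\mathbb P^1\times\mathbb P^3$ (Lange [L]). Sankaran [S1] stated the following results for the other bundles.

* **Theorems 1.2 and 1.3.** A split $\mathbb P^3$-bundle over $\mathbb P^1$, or $\mathbb P^1$-bundle over $\mathbb P^3$, contains no totally nondegenerate abelian surface unless it is a product.
* **Theorem 1.4.** If $\kappa_1>2\kappa_2\ge0$, no totally nondegenerate abelian surface in $\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(\kappa_1)\oplus\mathcal O(\kappa_2))$ dominates $\mathbb P^2$.
* **Theorem 3.1.** The fourfold $X_0=\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(1))$ contains a two-dimensional family of abelian surfaces of class $-6a^2+2ab+6b^2$. Here $a$ is the pull-back of a line and $b$ is the tautological class.

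**Theorem 3.1 of [S1] is false, so it cannot be proved as stated.** Kajiwara found an error in the calculations. Sankaran [S2, Propositions 3.1 and 3.2] then showed that the three non-product toric Fano $\mathbb P^2$-bundles over $\mathbb P^2$, which include $X_0$, contain no totally nondegenerate abelian surface. Together with Theorems 1.2–1.4, these are the best previous results I know.

We prove one theorem that contains all these non-existence results and determines which fourfolds occur.

**Theorem A.** *A smooth complete toric fourfold of Picard number two contains an abelian surface if and only if it is one of*
$$\mathbb P^1\times\mathbb P^3,\qquad \mathbb P^2\times\mathbb P^2,\qquad \mathrm{Bl}_{\rm point}\,\mathbb P^4,\qquad \mathrm{Bl}_{\rm line}\,\mathbb P^4 .$$
*In the last two cases every abelian surface is disjoint from the exceptional divisor. In particular, only the two products contain totally nondegenerate abelian surfaces.*

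We also prove the part of Theorem 3.1 that survives.

**Theorem B.** *There is a two-dimensional family of abelian surfaces whose very general member $A$ has a finite morphism $\phi:A\to X_0$ that is an embedding outside a finite set. The image has class $2ab+6b^2$, and the double point class of $\phi$ has degree $36$.*

**What is new.** Theorem A assumes neither nondegeneracy nor dominance of the base. It covers the infinitely many non-Fano bundles with $\kappa_2\le\kappa_1\le2\kappa_2$, which [S1] and [S2] leave open. To my knowledge it is new, although I rely on [Sa] and [S2] for the contents of Kajiwara's papers [K1, K2]. The morphisms in Theorem B are Sankaran's.

**What is simpler.** Like the earlier work, we use the self-intersection formula and the structure of effective divisors on an abelian surface. The saving comes from applying the geometric lower bounds before trying to solve the numerical equation.

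* Over $\mathbb P^1$, [S1] uses a 2-adic analysis, followed by eight possible fibre degrees and their subcases. We use one factorisation and one inequality.
* Over $\mathbb P^2$, [S1] studies a region bounded by a parabola, and [S2] needs the geometry of bielliptic $(1,7)$-polarised surfaces. Our main step evaluates one increasing polynomial at $2$, $4$ and $6$.
* For the birationality in Theorem B, [S1] uses theta series, the Heisenberg group and a MAPLE computation. We use a rank two lattice and a parity argument.

No result of [S1] or [S2] is used in the proofs.

## 2. Preliminaries

### The fourfolds

Let $r,s\ge1$ with $r+s=4$, and let $0=k_0\le k_1\le\dots\le k_r$. Put $k=\sum k_i$. Kleinschmidt's fourfolds are the quotients
$$X=X(s;k_1,\dots,k_r)=\big((\mathbb C^{s+1}\setminus0)\times(\mathbb C^{r+1}\setminus0)\big)/(\mathbb C^*)^2$$
for the action $(t,t')\cdot(y_j;x_i)=(ty_j;\,t^{k_i}t'x_i)$.

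The coordinates $y_j$ define a $\mathbb P^r$-bundle $\pi:X\to\mathbb P^s$, which is a product when $k=0$. Let $a$ be the class of $\{y_j=0\}$ and $d$ the class of $D=\{x_0=0\}$. Then $\{x_i=0\}$ has class $d+k_ia$, and $d$ restricts to the hyperplane class on each fibre. The classes $a,d$ generate the cohomology ring, and
$$a^{s+1}=0,\qquad \prod_{i=0}^r(d+k_ia)=0,\qquad a^sd^r=1,$$
$$c(X)=(1+a)^{s+1}\prod_{i=0}^r(1+d+k_ia).$$

The map $(x_0y_0:\dots:x_0y_s:x_1:\dots:x_r)$ exhibits $X(3;1)$ and $X(2;1,1)$ as the blow-ups of $\mathbb P^4$ in a point and in a line. In both cases the exceptional divisor is $D$.

The fan used in [S1] for $\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(\kappa_1)\oplus\mathcal O(\kappa_2))$ gives $X(2;\kappa_1-\kappa_2,\kappa_1)$, with $b=d+\kappa_1a$. Thus $X_0=X(2;0,1)$, and on it $b=d+a$.

### Abelian surfaces

We use three standard facts about an abelian surface $A$. See [BL] for the first two.

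**(F1)** There are no rational curves on $A$, and any two effective divisors have non-negative intersection.

**(F2)** Let $G$ be a nonzero effective divisor. If $G^2>0$, then $G$ is ample and $h^0(G)=G^2/2$. If $G^2=0$, there is an elliptic curve $C\subset A$ such that $G$ is the pull-back of a divisor of degree $e\geq1$ on $A/C$. In that case $G\equiv eC$, all sections come from $A/C$, and $h^0(G)=e$.

**(F3)** If $A$ is embedded in a smooth projective fourfold $X$, then $[A]^2=c_2(X)\cdot[A]$. Indeed, both sides equal $c_2(N_{A/X})$, because $T_A$ is trivial (compare [V]).

The next lemma is known [K1, K2]. We include a proof, using a positivity argument that also appears in [Sa].

**Lemma 1.** *A smooth projective toric threefold $Y$ contains no abelian surface.*

*Proof.* Suppose $A\subset Y$. The invariant prime divisors $D_i$ are rational, so none equals $A$. They therefore restrict to effective divisors $G_i$ on $A$, possibly zero. Since $T_A$ is trivial and the normal bundle has rank one,
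$$0=c_2(T_Y|_A)=\sum_{i<j}G_iG_j.$$
By (F1), $G_iG_j=0$ for all $i\ne j$. Each $D_i$ is linearly equivalent to an integral combination of the others, so $G_i^2=0$ too. The $D_i$ generate $\operatorname{Pic}Y$, so an ample class has square zero on $A$. This is absurd. ∎

**Corollary 2.** *On an abelian surface $A\subset X$, each of the following sets of sections is linearly independent:*

1. *$y_0,\dots,y_s$;*
2. *the $x_i$ with $k_i=0$;*
3. *$x_0y_0,\dots,x_0y_s,x_1$, provided $k_1=1$.*

*Proof.* A relation in the first or second set would, after a linear change of coordinates, put $A$ in an invariant prime divisor. Such a divisor is a smooth projective toric threefold, so this contradicts Lemma 1.

In a nontrivial relation $x_0\ell(y)+cx_1=0$, with $\ell$ linear, we must therefore have $c\ne0$. The coordinate change $x_1\mapsto x_0\ell(y)+cx_1$ gives the same contradiction. ∎

## 3. Proof of Theorem A

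The two products contain abelian surfaces, as recalled in §1. So do the two blow-ups, since a general point or line in $\mathbb P^4$ misses a given Horrocks–Mumford surface.

Conversely, let $A\subset X$ be an abelian surface and assume $k\ge1$. Put
$$n=a^2\cdot[A],\qquad m=ad\cdot[A],\qquad l=d^2\cdot[A].$$
By Corollary 2, $a|_A$ and $d|_A$ are effective, so $n,m,l\ge0$. Below, $h^0$ is always computed on $A$. In each case we write $[A]$ in the basis of $H^4(X)$ dual to a monomial basis, and apply (F3).

### 3.1. Bundles over $\mathbb P^1$

The basis dual to $ad,\ d^2$ is $d(d+ka),\ ad$. Hence
$$[A]=m\,d(d+ka)+l\,ad,\qquad [A]^2=2ml+km^2.$$
Since $c_2(X)=6d^2+(3k+8)ad$, (F3) becomes
$$(m-3)(2l+km)=8m.\tag{1}$$

We have $n=0$ and $h^0(a)\ge2$, so $a|_A\equiv eC$ with $e\ge2$. The elliptic curve $C$ lies in a fibre $\mathbb P^3$, so $d\cdot C\ge3$. Thus $m=e(d\cdot C)$ is composite and at least $6$. By (1),
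$$2l+km\le16.$$

At least $4-k$ of the numbers $k_0,\dots,k_3$ vanish, so $h^0(d)\ge4-k$. If $l>0$, then (F2) gives
$$2l+km\ge4(4-k)+6k>16.$$
Hence $l=0$, and (1) gives $k(m-3)=8$. Then $m$ is $7$ or $11$, neither of which is composite. So this case does not occur.

### 3.2. Bundles over $\mathbb P^3$

The relation $d(d+ka)=0$ gives $l+km=0$, so $l=m=0$. Therefore $[A]=n\,a(d+ka)$, and $n>0$. By (F2), $a|_A$ is ample and $n=2h^0(a)\ge8$.

Now (F3) reads $kn^2=(6+4k)n$, that is, $k(n-4)=6$. Hence $k=1$, and $X$ is the blow-up of $\mathbb P^4$ in a point. Since $a|_A$ is ample and $m=0$, we have $A\cap D=\emptyset$.

### 3.3. Bundles over $\mathbb P^2$

Write $(k_1,k_2)=(p,q)$, so that $k=p+q$. The basis dual to $a^2,\ ad,\ d^2$ is $(d+pa)(d+qa),\ a(d+ka),\ a^2$. Hence
$$[A]=n\,(d+pa)(d+qa)+m\,a(d+ka)+l\,a^2.\tag{2}$$
It follows that
$$[A]^2=2nl+m^2+2kmn+pq\,n^2,$$
while
$$c_2(X)\cdot[A]=3l+(9+2k)m+(3+3k+pq)n.$$
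By (F3), the difference
$$F=(2n-3)l+m(m-9)-3n+k\big(2m(n-1)-3n\big)+pq\,n(n-1)\tag{3}$$
is zero.

**Case 1: $n=0$.** By (F2), $\pi|_A$ factors as
$$A\longrightarrow A/C\stackrel{g}{\longrightarrow}\mathbb P^2.$$
The fibre $C_t$ over $t\in A/C$ is a smooth curve of genus one in the plane $P_t=\pi^{-1}(g(t))$. It is therefore a cubic. Two curves in a plane meet, so $g$ is injective.

If the differential of $g$ vanished at $t$, the rank two subbundles $T_A|_{C_t}$ and $T_{P_t}|_{C_t}$ of $T_X|_{C_t}$ would coincide. But they have degrees $0$ and $9$. So $g$ embeds $A/C$ in $\mathbb P^2$, again as a cubic. Thus $m=9$ and $F=-3l-18k<0$, a contradiction.

In the remaining cases $n>0$. Then $a|_A$ is ample and $n=2h^0(a)\ge6$.

**Case 2: $n>0$ and $m=0$.** Here $A\cap D=\emptyset$, so $l=0$, and $F=0$ reads
$$pq(n-1)=3(1+p+q).$$
This excludes $p=0$. It also excludes $p\ge2$, which would give $n-1\le15/4$. Hence $p=1$ and $q(n-4)=6$.

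Since $d|_A$ is trivial, Corollary 2(3) gives $h^0(a)\ge4$. So $n\ge8$ and $q=1$. Thus $X$ is the blow-up of $\mathbb P^4$ in a line, and $A$ misses the exceptional divisor.

**Case 3: $n>0$ and $m>0$.** We show that $F>0$. As a polynomial in $m$, $F$ is increasing for $m\ge0$, because $2k(n-1)\ge10>9$. So lower bounds for $m$ will suffice.

Every curve on $A$ has $a$-degree at least $2$, since a curve of degree $1$ would map birationally onto a line. Hence $m\ge2$. If $p\ge1$, then $k\ge2$ and $pq\ge1$, and substituting $m=2$ gives
$$F\ge-14-3n+2(n-4)+n(n-1)=n^2-2n-22>0.$$

Now let $p=0$, so that $h^0(d)\ge2$. By (F2) there are two possibilities:

* $l\ge4$, and then $m^2\ge nl\ge24$ by the Hodge index theorem;
* $l=0$, and then $d|_A\equiv eC$ with $e\ge2$, so $m=e(a\cdot C)\ge4$.

Either way $m\ge4$, so
$$F\ge(2n-3)l-20-3n+k(5n-8).$$
If $l\ge4$, this is at least $10n-40>0$. If $k\ge2$, it is at least $7n-36>0$.

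There remains $l=0$ and $k=1$, so that $X=X_0$. On a general translate of $C$, the section $x_0$ has no zero, so $x_1/x_0$ is a constant $c$. The coordinates $(y_0:y_1:y_2:x_2/x_0)$ identify
$$\{x_0\ne0,\ x_1=cx_0\}\subset X_0$$
with $\mathbb P^3$ minus a point, and identify $a$ with the hyperplane class. An elliptic curve in $\mathbb P^3$ has degree at least $3$. So $m=e(a\cdot C)\ge6$, and $F\ge6n-30>0$.

Thus Case 3 does not occur, and Theorem A is proved. ∎

## 4. Sankaran's example

### 4.1. A direct disproof of Theorem 3.1 of [S1]

By Theorem A, $X_0$ contains no abelian surface of any class. The class claimed in [S1] can be excluded much faster. On $X_0$ we have $bd^2=0$ and $a^2d^2=1$, so
$$d^2\cdot(-6a^2+2ab+6b^2)=-6.$$
But the base locus $\{x_0=x_1=0\}$ of $|d|$ is a projective plane, which contains no abelian surface. So $d$ is effective on any abelian surface $A\subset X_0$, and (F1) gives $d^2\cdot[A]\ge0$.

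The error in [S1] is the value $b^4=(\kappa_1+\kappa_2)^2$. The relation $b(b-\kappa_1a)(b-\kappa_2a)=0$ gives
$$b^4=(\kappa_1+\kappa_2)^2-\kappa_1\kappa_2,$$
which on $X_0$ is $3$ rather than $4$.

The opposite convention for projective bundles does not rescue the statement. It gives $X(2;1,1)$, where every abelian surface has $n=10$ by Case 2, whereas the claimed class has $n=6$.

### 4.2. Proof of Theorem B

The family, the appeal to Reider's theorem and the choice of a general last coordinate follow [S1, §3]. A remark there suggests proving birationality through involutions, but leaves translations untreated. The parity argument in Step 2 deals with them.

For an ample line bundle $M$ on an abelian surface, Reider's theorem [R] gives the following.

* If $M^2\ge6$ and no elliptic curve has $M$-degree $1$, then $M$ is base point free.
* If $M^2\ge10$ and no elliptic curve has $M$-degree at most $2$, then $M$ is very ample.

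**Step 1: the surfaces.** Let $A$ be the quotient of $\mathbb C^2$ by the lattice spanned by the columns $\lambda_1,\dots,\lambda_4$ of
$$\begin{pmatrix}4\tau&3\tau&1&0\\3\tau&\tau'&0&3\end{pmatrix},$$
where the left block lies in the Siegel upper half-space. Then $A$ carries an ample line bundle $L$ of type $(1,3)$, so $L^2=6$.

The primitive sublattice $\langle\lambda_1,\,4\lambda_3+\lambda_4\rangle$ spans a complex line, and the polarising form takes the value $\pm4$ on this pair. It therefore defines an elliptic curve $C$ with $L\cdot C=4$. We have
$$C\cong\mathbb C/(\mathbb Z+\tau\mathbb Z),\qquad A/C\cong\mathbb C/\big(3\mathbb Z+(4\tau'-9\tau)\mathbb Z\big),$$
the second isomorphism being induced by $4z_2-3z_1$. These curves vary independently, so the family has two moduli. For very general parameters they are not isogenous, and then $\mathrm{NS}(A)$ has rank two. Assume this from now on.

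The lattice $\mathbb ZL+\mathbb ZC$ has discriminant $-16$. If it were smaller than $\mathrm{NS}(A)$, one of $C/2$, $L/2$, $(L+C)/2$ would be integral. But the class of an elliptic curve is primitive, and the other two classes have squares $3/2$ and $7/2$. Hence $\mathrm{NS}(A)=\mathbb ZL+\mathbb ZC$.

Since $(\alpha L+\beta C)^2=2\alpha(3\alpha+4\beta)$, every elliptic curve on $A$ has class $C$ or $4L-3C$. Consequently:

(∗) *Every elliptic curve on $A$ has $L$-degree $4$ or $12$, and any two have intersection number $0$ or $16$.*

By Reider's theorem, $L$ is base point free and $M=L+2C$, which has $M^2=22$, is very ample.

**Step 2: a birational morphism.** Choose bases $y_0,y_1,y_2$ of $H^0(L)$ and $x_0,x_1$ of $H^0(2C)$. They define a morphism
$$\psi:A\to\mathbb P^2\times\mathbb P^1,$$
which is finite because $L$ is ample. Its degree onto its image divides both $L^2=6$ and $L\cdot2C=8$.

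Suppose the degree is $2$. The covering involution $\iota$ is birational, hence is an automorphism of $A$. Let $\iota_0$ be its linear part.

If $\iota_0=\pm1$, the minimal resolution of $A/\iota$ is an abelian or K3 surface, so its intersection form is even. But it maps to $\mathbb P^2$ with degree $6/2=3$, so the pull-back of a line has square $3$. This is a contradiction.

Otherwise $\iota_0$ has eigenvalues $1$ and $-1$. The images of $1+\iota_0$ and $1-\iota_0$ are then distinct elliptic curves through $0$. They meet transversally, and each common point $z$ satisfies $z=\iota_0z=-z$. Their intersection number therefore lies between $1$ and $4$, contrary to (∗).

Hence $\psi$ is birational onto its image.

**Step 3: the last coordinate.** Let $Z$ be the family of length two subschemes of $A$ that $\psi$ does not embed. Since $\psi$ is finite and birational, the members of $Z$ are supported on a fixed curve, and the reduced ones form a family of dimension at most one. The differential of $\psi$ has rank zero at only finitely many points, since $\psi$ contracts no curve. So the non-reduced members also form a family of dimension at most one. Thus $\dim Z\le1$.

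Each $x_2\in H^0(M)$ gives a morphism
$$\phi=(y_0,y_1,y_2;\,x_0,x_1,x_2):A\to X_0\setminus\{x_0=x_1=0\}$$
through which $\psi$ factors. So $\phi$ is finite and embeds every length two subscheme not in $Z$.

For $z\in Z$, choose $i\le1$ and $j$ such that $x_iy_j$ is nowhere zero on $z$. Then $\phi$ embeds $z$ unless $x_2/(x_iy_j)$ is constant on the scheme $z$. As $M$ is very ample, this condition defines a hyperplane $W_z\subset H^0(M)$. The incidence set
$$\{(z,x_2):z\in Z,\ x_2\in W_z\}$$
has dimension at most $h^0(M)$. So a general $x_2$ lies in $W_z$ for only finitely many $z$. For this $x_2$, the morphism $\phi$ is an embedding outside a finite set.

Finally, the cycle $\phi_*[A]$ has $(n,m,l)=(6,8,0)$, and $(p,q)=(0,1)$. Formula (2) gives
$$\phi_*[A]=6db+8ab=2ab+6b^2.$$
By the double point formula [F, Theorem 9.3], the double point class has degree $(\phi_*[A])^2-c_2(X_0)\cdot\phi_*[A]$. By (3), this is $-8-18+62=36$. ∎
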